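\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theoremO}{Theorem}
\renewcommand{\thetheoremO}{\Alph{theoremO}}
\newtheorem{lemmO}[theoremO]{Lemma}

\newcommand{\SC}{{\mathbb C}} \newcommand{\SD}{{\mathbb D}}
\newcommand{\Om}{\Omega} \newcommand{\om}{\omega}
\newcommand{\si}{\sigma} \newcommand{\la}{\lambda}
\newcommand{\vp}{\varphi} \newcommand{\ve}{\varepsilon}
\newcommand{\de}{\delta} \newcommand{\ze}{\zeta}

\begin{document}

\title[The univalence criterion for harmonic mappings on quasidisks]{A short proof of the univalence and extension criteria for harmonic mappings on quasidisks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Efraimidis proved that a harmonic mapping of a quasidisk $\Om$ is univalent and extends to a homeomorphism of $\overline{\SC}$ if its Schwarzian norm is below a constant depending only on the inner radius $\si(\Om)$. We give a short proof, in which the compactness theory of families of harmonic mappings is replaced by the maximum principle on a sublevel set of the dilatation. The proof yields the explicit constant $(\si(\Om)/3200)^4$.

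With the same constant, a mapping that is quasiconformal in $\Om$ extends quasiconformally, whatever the bound on its dilatation. The criterion for finitely connected domains also follows.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Schwarzian derivative}
Let $\Om\subset\overline{\SC}$ be a hyperbolic domain and $\la_\Om$ the density of its hyperbolic metric, normalized so that $\la_\SD(z)=1/(1-|z|^2)$ in the unit disk $\SD$. The Schwarzian derivative of a locally univalent holomorphic function $\vp$ in $\Om$ and its norm are
$$
S\vp=(\vp''/\vp')'-\tfrac12(\vp''/\vp')^2, \qquad \|S\vp\|_\Om=\sup_\Om\,\la_\Om^{-2}|S\vp|.
$$
The inner radius $\si(\Om)$ is the supremum of those $c\geq0$ for which $\|S\vp\|_\Om\leq c$ forces $\vp$ to be univalent. Nehari and Hille found that $\si(\SD)=2$, and Lehtinen that $\si(\Om)\leq2$ whenever $\Om$ is simply connected; see \cite[Ch.~III, \S5]{Leh}.

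The images of $\SD$ and $\partial\SD$ under quasiconformal self-maps of $\overline{\SC}$ are called quasidisks and quasicircles. Ahlfors and Gehring related them to the inner radius.

\begin{theoremO}[\cite{Ah,Ge}]\label{thm-AG}
In a quasidisk, every locally univalent meromorphic function of sufficiently small Schwarzian norm is univalent. Conversely, a simply connected domain with positive inner radius is a quasidisk.
\end{theoremO}

The multiply connected case is due to Osgood and to Beardon and Gehring.

\begin{theoremO}[\cite{BG,O80}]\label{thm-BGO}
A finitely connected domain has positive inner radius exactly when all its boundary components are points or quasicircles.
\end{theoremO}

\subsection{Harmonic mappings}
All harmonic mappings $f:\Om\to\SC$ in this note have non-vanishing Jacobian $J_f$. Passing to $\overline f$ if necessary, we take $J_f>0$. In a simply connected domain this means that $f=h+\overline g$, with $h$ and $g$ holomorphic, $h'\neq0$, and dilatation $\om=g'/h'$ satisfying $|\om|<1$. Hern\'andez and Mart\'in \cite{HM15} introduced the operators
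$$
P_f=(\log J_f)_z=\frac{h''}{h'}-\frac{\overline\om\,\om'}{1-|\om|^2}, \qquad S_f=(P_f)_z-\tfrac12P_f^2.
$$
Written out, the second is
\begin{equation}\label{eq-Sf}
S_f=Sh+\frac{\overline\om}{1-|\om|^2}\left(\frac{h''}{h'}\,\om'-\om''\right)-\frac32\left(\frac{\overline\om\,\om'}{1-|\om|^2}\right)^2.
\end{equation}
The norm $\|S_f\|_\Om$ and the harmonic inner radius $\si_H(\Om)$ are defined as above, with harmonic mappings in place of holomorphic functions. In particular, $\si_H(\Om)\leq\si(\Om)$.

\subsection{Main results}
Hern\'andez and Mart\'in \cite{HM15-2} showed that $\si_H(\SD)>0$. Our purpose is to give a simpler proof of the extension of this result by Efraimidis \cite[Thm.~1]{Ef}. There the constant is an unspecified function of $\si(\Om)$. Here it is
$$
c(\Om)=\left(\frac{\si(\Om)}{3200}\right)^4.
$$

\begin{theorem}\label{thm-main}
A harmonic mapping $f$ of a quasidisk $\Om$ with $\|S_f\|_\Om\leq c(\Om)$ is univalent and extends to a homeomorphism of $\overline{\SC}$.
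\end{theorem}

We keep the plan of \cite{HM15-2,Ef}, which is to show that the functions $h+ag$, $|a|\leq1$, have small Schwarzian norm. The difficulty is to prove that $\om$ varies slowly when $S_f$ is small. In those papers, and later in \cite{EHM}, this rests on a limiting argument. It requires the comparison of $\|S_f\|$ with $\|Sh\|$ from \cite{HM15}, Pommerenke's bound for $h''/h'$ \cite{Po64}, the compactness of a normalized family of harmonic mappings \cite{CHM}, and the classification of the mappings with $S_f\equiv0$ \cite{HM15}.

We use none of these results. On a curve where $|\om|=r$ we have $\overline\om=r^2/\om$, so by \eqref{eq-Sf} the function $\om^2S_f$ agrees there with a holomorphic function. At a zero of $\om$ that function equals a constant times $(\om')^2$, and the maximum principle gives the required bound (Lemma~\ref{lem-dil}). All the estimates are proved from first principles in Section~\ref{sect-lemmas}, and Theorem~\ref{thm-main} is deduced in Section~\ref{sect-main}. An explicit lower bound for $\si_H$ appears to be new even in the disk, where it was asked for in \cite{EHM} and again in \cite{EH}.

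The other two theorems of \cite{Ef} now take a few lines each.

\begin{theorem}\label{thm-fin}
For a finitely connected domain $\Om$, each of the following implies the other two:
\begin{itemize}
\item[(i)] all components of $\partial\Om$ are points or quasicircles;
\item[(ii)] $\si(\Om)>0$;
\item[(iii)] $\si_H(\Om)>0$.
\end{itemize}
\end{theorem}

\begin{theorem}\label{thm-qc}
Let $f$ be a harmonic mapping of a quasidisk $\Om$ with $\|S_f\|_\Om\leq c(\Om)$ and $|\om|\leq d<1$. Then $f$ has a $9\,\frac{1+d}{1-d}$-quasiconformal extension to $\overline{\SC}$.
\end{theorem}

In \cite[Thm.~3]{Ef} the bound on $\|S_f\|_\Om$ depends on $d$. Independence of $d$ was asserted for the disk in \cite{HM15-2}, and \cite{Ef} asks whether it can be proved. Theorem~\ref{thm-qc} gives a bound independent of $d$ on every quasidisk. Theorems~\ref{thm-qc} and \ref{thm-fin} are proved in Sections~\ref{sect-qc} and \ref{sect-fin}.

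\section{Preliminaries}

\subsection{M\"obius and affine invariance}
For a M\"obius transformation $T$ the definition gives $S_{f\circ T}=(S_f\circ T)(T')^2$. A M\"obius change of variable therefore preserves Schwarzian norms and inner radii, and we may assume that a given quasidisk is bounded and contains the origin.

For $w\in\SD$ the mapping
\begin{equation}\label{eq-affine}
f-\overline{wf}=(h-\overline wg)+\overline{(g-wh)}
\end{equation}
has Jacobian $(1-|w|^2)J_f$, and hence the same Schwarzian derivative as $f$. Its dilatation is $(\om-w)/(1-\overline w\om)$.

\subsection{Quasiconformal mappings}\label{sect-prelim-qc}
A family of $K$-quasiconformal self-maps of $\overline{\SC}$ is equicontinuous in the spherical metric if the mutual distances between the images of three fixed points are bounded away from zero \cite[Ch.~II, \S4]{LV}.

A holomorphic motion of a set $E\subset\overline{\SC}$ is a family of injections $\vp_\tau:E\to\overline{\SC}$, $\tau\in\SD$, such that $\vp_0$ is the identity and $\tau\mapsto\vp_\tau(z)$ is a holomorphic map into $\overline{\SC}$ for each $z\in E$. We recall the extended $\la$-lemma.

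\begin{theoremO}[\cite{BR,Sl}]\label{thm-lambda}
Each map $\vp_\tau$ of a holomorphic motion extends to a $\frac{1+|\tau|}{1-|\tau|}$-quasiconformal self-map of $\overline{\SC}$.
\end{theoremO}

By a standard argument, which we include, this supplies explicit constants in Ahlfors' extension theorem \cite{Ah}.

\begin{lemmO}\label{lem-Ahlfors}
If $\vp$ is holomorphic and locally univalent in a quasidisk $\Om$ and $\|S\vp\|_\Om\leq\si(\Om)/2$, then $\vp$ extends to a $3$-quasiconformal self-map of $\overline{\SC}$.
\end{lemmO}

\begin{proof}
For $\tau\in\SD$ let $u,v$ solve $y''+\tau(S\vp)y=0$ with $u(0)=v'(0)=0$ and $u'(0)=v(0)=1$. Then $\vp_\tau=u/v$ depends holomorphically on $\tau$, $\vp_0$ is the identity, and $S\vp_\tau=2\tau S\vp$. As $\|S\vp_\tau\|_\Om<\si(\Om)$, each $\vp_\tau$ is injective.\footnote{Poles are allowed in the definition of $\si$ in \cite{Leh}, and for a quasidisk this does not change its value. Indeed, in the ball of holomorphic $\psi$ with $\|\psi\|_\Om<\si(\Om)$, the Schwarzians of univalent functions form a non-empty set, which is closed by Hurwitz' theorem. It is also open: if $\psi=S\phi$ with $\phi$ univalent, and holomorphic after a M\"obius transformation, then $\si(\phi(\Om))\geq\si(\Om)-\|\psi\|_\Om>0$ by the chain rule, and Theorem~\ref{thm-AG} applies in $\phi(\Om)$. So the set is the whole ball.}
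Now apply Theorem~\ref{thm-lambda} to $\vp_{1/2}$, which differs from $\vp$ by a M\"obius transformation.
\end{proof}

In Theorem~\ref{thm-main} the $\la$-lemma serves only to make the constant explicit. Any threshold depending on $\si(\Om)$ could replace $\si(\Om)/2$, and any fixed $K$ could replace $3$. That much is provided by the classical quantitative form of Theorem~\ref{thm-AG}; see \cite[Ch.~II, \S4]{Leh}.

\section{Preparatory lemmas}\label{sect-lemmas}

\subsection{The hyperbolic derivative}
For a holomorphic function $\om:\SD\to\SD$ put
$$
\|\om^*\|=\sup_{z\in\SD}\frac{(1-|z|^2)|\om'(z)|}{1-|\om(z)|^2}.
$$
By the Schwarz--Pick lemma this number is at most $1$ and is unchanged when $\om$ is composed, on either side, with an automorphism of $\SD$. Since $|\om'|\leq\frac43\|\om^*\|$ for $|z|\leq\frac12$, Cauchy's estimate on disks of radius $\frac13$ gives
\begin{equation}\label{eq-Cauchy}
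|\om''(z)|\leq4\|\om^*\|, \qquad |z|\leq\tfrac16.
\end{equation}

The next lemma is the main step. Its opening move, working at a point where the derivative is nearly extremal, comes from the usual proof of Bloch's theorem.

\begin{lemma}\label{lem-dil}
If $f$ is a harmonic mapping of $\SD$ with $\|S_f\|_\SD\leq t$, then $\|\om^*\|\leq4t^{1/4}$.
\end{lemma}

\begin{proof}
Let $\ve=\|\om^*\|$, which we may suppose positive. After an automorphism of $\SD$ and an affine change \eqref{eq-affine}, we have $\om(0)=0$ and $|\om'(0)|>5\ve/6$. Set $r=\ve/12$. By Taylor's formula and \eqref{eq-Cauchy},
$$
|\om(z)|\geq|\om'(0)||z|-2\ve|z|^2>\frac{5\ve}{36}-\frac{2\ve}{36}=r, \qquad |z|=\tfrac16.
$$
Hence the open set $U=\{z:|z|<\frac16,\ |\om(z)|<r\}$, which contains the origin, has $|\om|=r$ on its whole boundary.

Put $s=r^2/(1-r^2)$. On $\partial U$ we have $\overline\om/(1-|\om|^2)=s/\om$. So by \eqref{eq-Sf} the function
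$$
\Phi=\om^2Sh+s\,\om\left(\frac{h''}{h'}\,\om'-\om''\right)-\frac32\,s^2(\om')^2,
$$
which is holomorphic in $\SD$, equals $\om^2S_f$ on $\partial U$. There $|S_f|\leq(36/35)^2t\leq\frac32t$, and the maximum principle yields
$$
\tfrac32\,s^2|\om'(0)|^2=|\Phi(0)|\leq\tfrac32\,r^2t.
$$
As $s\geq r^2$, it follows that $\sqrt t\geq r|\om'(0)|\geq5\ve^2/72\geq\ve^2/16$.
\end{proof}

The exponent $1/4$ cannot be improved: the mapping $z+\ve\overline z^2/2$, $0<\ve<1$, considered in \cite{CHM}, has $\|\om^*\|=\ve$ and $\|S_f\|_\SD\leq\frac32\ve^4$.

\subsection{The pre-Schwarzian derivative}
The sharp form of the following bound is \cite[Thm.~1]{CHM}, proved in the manner of \cite{Po64} by varying an extremal mapping. For a rough bound it is enough to vary the point.

\begin{lemma}\label{lem-pre}
If $f$ is a harmonic mapping of $\SD$ with $\|S_f\|_\SD\leq1$, then $|P_f(0)|\leq5$.
\end{lemma}

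\begin{proof}
Write $P=P_f$, fix $R\in(0,1)$ and let $\de(z)=R^2-|z|^2$. For $|z|\leq R$ we have $\de^2|S_f|\leq1$ and, by the Schwarz--Pick lemma,
$$
\de^2|P_{\overline z}|=\frac{\de^2|\om'|^2}{(1-|\om|^2)^2}\leq1.
$$
Let $M$ be the maximum of $\de|P|$ in $|z|\leq R$. If $M>0$, it is attained at an interior point, where
$$
0=(\de^2P\overline P)_z=-2\overline z\de|P|^2+\de^2\big(P_z\overline P+P\,\overline{P_{\overline z}}\big).
$$
Dividing by $|P|$ we get $\de^2|P_z|\leq2M+1$ at that point. Since $\frac12P^2=P_z-S_f$, this gives $\frac12M^2\leq2M+2$, so $M<5$. Thus $R^2|P(0)|\leq5$, and we let $R\to1$.
\end{proof}

\subsection{The functions $h+ag$}
We write $h_a=h+ag$. From $h_a'=h'(1+a\om)$ one computes
\begin{equation}\label{eq-Sha}
Sh_a=Sh-\frac{a}{1+a\om}\left(\frac{h''}{h'}\,\om'-\om''\right)-\frac32\left(\frac{a\,\om'}{1+a\om}\right)^2.
\end{equation}
Theorem~\ref{thm-main} needs only the case $d=1$ of the next result, in which the range is $|a|\leq1$.

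\begin{proposition}\label{prop-ha}
Let $f=h+\overline g$ be a harmonic mapping of a simply connected domain $\Om\subsetneq\SC$, with $\|S_f\|_\Om\leq t\leq1$ and $|\om|\leq d\leq1$. If $|a|\leq\frac{2+d}{1+2d}$, then $h_a$ is locally univalent and
$$
\|Sh_a\|_\Om\leq1600\,t^{1/4}.
$$
\end{proposition}

\begin{proof}
Fix $z_0\in\Om$, let $w=\om(z_0)$ and $R=\operatorname{dist}(z_0,\partial\Om)$, and set
$$
F(\ze)=(f-\overline{wf})(z_0+R\ze)=H(\ze)+\overline{G(\ze)}, \qquad \ze\in\SD,
$$
with $H$ and $G$ read off from \eqref{eq-affine}. The dilatation $\nu$ of $F$ vanishes at the origin, so $SH(0)=S_F(0)$ and $H''(0)/H'(0)=P_F(0)$. Also $\|S_F\|_\SD\leq t$, because $R\la_\Om(z_0+R\ze)\leq\la_\SD(\ze)$. Let $\ve=\|\nu^*\|\leq1$. By \eqref{eq-Sha}, \eqref{eq-Cauchy} and the two lemmas, for $|b|\leq2$ we have
\begin{equation}\label{eq-local}
|S(H+bG)(0)|\leq t+|b|(5\ve+4\ve)+\tfrac32|b|^2\ve^2\leq t+24\ve\leq100\,t^{1/4}.
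\end{equation}

Since $|w|\leq d$, we have $|a|\leq(2+|w|)/(1+2|w|)$. In particular $|aw|<1$, so $h_a'(z_0)\neq0$. Choose
$$
b=\frac{a+\overline w}{1+aw}, \qquad\text{so that}\qquad |b|^2=1+\frac{(|a|^2-1)(1-|w|^2)}{|1+aw|^2}.
$$
If $|a|\leq1$ then $|b|\leq1$, and otherwise $|b|\leq(|a|-|w|)/(1-|aw|)\leq2$. For this $b$,
$$
(H+bG)(\ze)=\frac{1-|w|^2}{1+aw}\,h_a(z_0+R\ze),
$$
and \eqref{eq-local} becomes $R^2|Sh_a(z_0)|\leq100\,t^{1/4}$. Finally, $R\la_\Om(z_0)\geq\frac14$ by Koebe's one-quarter theorem.
\end{proof}

\section{Proof of Theorem~\ref{thm-main}}\label{sect-main}

We may assume that $\Om$ is bounded, that $0\in\Om$ and that $h(0)=g(0)=0$. Note that $c(\Om)\leq1$ and $1600\,c(\Om)^{1/4}=\si(\Om)/2$. By Proposition~\ref{prop-ha} and Lemma~\ref{lem-Ahlfors}, each $h_a$ with $|a|\leq1$ extends to a $3$-quasiconformal self-map of $\overline{\SC}$. We keep the names $h_a$ and $h=h_0$ for the extensions. For distinct $z_1,z_2\in\Om$ we have
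\begin{equation}\label{eq-two}
|g(z_1)-g(z_2)|<|h(z_1)-h(z_2)|,
\end{equation}
since otherwise the linear equation $h_a(z_1)=h_a(z_2)$ would have a solution with $|a|\leq1$. Hence $f=h+\overline g$ is univalent.

Let $E=\{z\in\overline\Om:h(z)\neq\infty\}$. By \eqref{eq-two} and Cauchy's criterion, $g$ has a finite continuous extension to $E$, and $h_a=h+ag$ on $E$ by continuity. As the $h_a$ are injective on $E$, the argument just given proves \eqref{eq-two} for all distinct $z_1,z_2\in E$. Thus $f=h+\overline g$ is finite, continuous and injective on $E$.

If $E\neq\overline\Om$, then $\overline\Om\setminus E$ is a single point $p\in\partial\Om$. Taking $z_2=0$ in \eqref{eq-two} gives $|g|\leq|h|$, so that $|h_a|\geq(1-|a|)|h|$ on $E$. Therefore $h_a(p)=\infty$ for $|a|<1$. The values of $h_a$ at three fixed points of $\Om$ are distinct and depend continuously on $a\in\overline\SD$, so they are uniformly separated. By \S\ref{sect-prelim-qc} the family $\{h_a\}$ is equicontinuous, and consequently
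$$
|f(z)|\geq|h(z)|-|g(z)|=\inf_{|a|<1}|h_a(z)|\longrightarrow\infty \qquad\text{as } z\to p \text{ in } E.
$$
In this case we put $f(p)=\infty$.

In either case $f$ is now a continuous injection of the closed Jordan domain $\overline\Om$ into $\overline{\SC}$. So $f(\partial\Om)$ is a Jordan curve and $f(\Om)$ is one of its complementary components. By the Schoenflies theorem, $f|_{\partial\Om}$ extends to a homeomorphism of $\overline{\SC}\setminus\Om$ onto $\overline{\SC}\setminus f(\Om)$. Together with $f$, this is the required homeomorphism of $\overline{\SC}$. \qed

\medskip
We have not tried to optimize the constants. For $\Om=\SD$ one can use automorphisms instead of the maps $\ze\mapsto z_0+R\ze$. If $t=20^{-4}$, then $\ve\leq1/5$, and the first inequality in \eqref{eq-local} gives $\|Sh_a\|_\SD<2$ for $|a|\leq1$. Nehari's theorem then yields \eqref{eq-two}, so $\si_H(\SD)\geq20^{-4}$. The value conjectured in \cite{EH} is $3/2$.

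\section{Proof of Theorem~\ref{thm-qc}}\label{sect-qc}

As in \cite[\S5]{Ef}, which draws on \cite{HM13}, we improve \eqref{eq-two} by letting $a$ leave the unit disk. Assume again that $\Om$ is bounded, and put $k=(1+2d)/(2+d)<1$. By Proposition~\ref{prop-ha}, $h_a$ is univalent for $|a|\leq1/k$. Hence
$$
|g(z_1)-g(z_2)|\leq k\,|h(z_1)-h(z_2)|, \qquad z_1,z_2\in\Om.
$$
It follows that
$$
\vp_\tau=\Big(h+\frac{\tau}{k}\,\overline g\Big)\circ h^{-1}, \qquad \tau\in\SD,
$$
is a holomorphic motion of $h(\Om)$, and $f=\vp_k\circ h$. By Theorem~\ref{thm-lambda}, $\vp_k$ has a $K$-quasiconformal extension to $\overline{\SC}$ with $K=\frac{1+k}{1-k}=3\,\frac{1+d}{1-d}$. By Lemma~\ref{lem-Ahlfors}, $h$ has a $3$-quasiconformal one. Their composition extends $f$. \qed

\section{Finitely connected domains}\label{sect-fin}

The passage from Theorem~\ref{thm-main} to Theorem~\ref{thm-fin} is the one in \cite{Ef}, included for completeness. It uses Osgood's decomposition.

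\begin{lemmO}[\cite{O80}]\label{lem-Osgood}
A finitely connected domain $\Om$ whose boundary components are points or quasicircles contains finitely many quasidisks $D_1,\dots,D_n$ such that every pair of points of $\Om$ is contained in some $\overline{D_j}$.
\end{lemmO}

\begin{proof}[Proof of Theorem~\ref{thm-fin}]
Theorem~\ref{thm-BGO} and the inequality $\si_H\leq\si$ give (iii)$\Rightarrow$(ii)$\Rightarrow$(i). Assume (i), take $D_1,\dots,D_n$ from Lemma~\ref{lem-Osgood}, and suppose that $\|S_f\|_\Om\leq\min_jc(D_j)$. Since $\la_\Om\leq\la_{D_j}$ in $D_j$, Theorem~\ref{thm-main} applies to each $f|_{D_j}$. The resulting homeomorphism agrees with $f$ on $\overline{D_j}\cap\Om$ by continuity. So $f$ is injective on each of these sets, and therefore on $\Om$.
\end{proof}

\end{document}
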